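# A short proof of cutoff for the Swendsen–Wang dynamics on the lattice

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nam and Sly proved that the high-temperature Swendsen–Wang dynamics on $(\mathbb Z/n\mathbb Z)^d$ has cutoff with window $O(\log\log n)$, at a time given by the infinite-volume spectral gap. We give a short, self-contained proof of the full theorem. The main observation is that the percolation driving the dynamics stays subcritical when one conditions on the entire trajectory of spins. Conditional probabilities for the stationary trajectory are therefore local in space-time, and the theorem follows from this and reversibility.

## 1. Introduction

Fix integers $d\ge1$ and $q\ge2$. Let $\beta>0$ and $p=1-e^{-\beta}$. The torus $\mathbb Z_n^d$ has $N=n^d$ vertices. The Potts measure $\pi_n$ gives a $q$-colouring of the torus a probability proportional to $\exp(\beta\cdot\#\{\text{monochromatic edges}\})$.

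One step of the Swendsen–Wang dynamics retains each monochromatic edge independently with probability $p$. It then gives each resulting component an independent uniform colour. Its transition matrix $P_n$ is reversible with respect to $\pi_n$ [SW, ES]. Put
$$D_n(t)=\max_x\|P_n^t(x,\cdot)-\pi_n\|_{\rm TV}.$$

For small $\beta$, the same rule defines a kernel $P$ on colourings of $\mathbb Z^d$. It is reversible with respect to the infinite-volume Potts measure $\pi=\lim\pi_n$ (see Section 2). Its spectral gap is $\gamma=1-\lambda$, where $\lambda$ is the norm of $P$ on the mean-zero functions in $L^2(\pi)$. Define $\gamma_n=1-\lambda_n$ in the same way on the torus.

**Theorem 1.** *Let $0<\beta\le 1/(100dq)$. Then $0<\gamma<1$ and $\gamma_n\to\gamma$. Set*
$$t_n=\frac d2\Big(\log\frac1{1-\gamma}\Big)^{-1}\log n .$$
*There is a constant $\kappa=\kappa(d,q,\beta)$ such that, as $n\to\infty$,*
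$$D_n(\lfloor t_n-\kappa\log\log n\rfloor)\to1,\qquad D_n(\lceil t_n+\kappa\log\log n\rceil)\to0 .$$

### Previous work

This result is due to Nam and Sly [NS], who state it for $\beta<\beta_0(d,q)$. To my knowledge theirs is the only previous proof. It has three parts.

1. An $L^2$ bound is proved by information percolation [LS2]. This uses red, blue and green clusters, the Miller–Peres lemma, and exponential moments of a branching process.
2. The chain is reduced to a product of chains on small tori, using the barrier dynamics and sparse update supports of Lubetzky and Sly [LS1].
3. The gaps of the small tori are shown to converge at a polynomial rate. The limit is identified by a second information percolation argument, in infinite volume.

Later work treats related questions. Blanca, Caputo, Parisi, Sinclair and Vigoda [BCPSV] proved $\Theta(\log n)$ mixing on cubes under strong spatial mixing. Blanca and Song [BS] proved cutoff on the complete graph at low temperature. Pedrotti and Salez [PS] gave a short general cutoff criterion for continuous-time processes, which bounds the window but does not locate it. Sly and Yang [SY] obtained the location and an $O(1)$ window for the Potts *Glauber* dynamics by refining information percolation. None of these results gives Theorem 1.

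### What is new

The contribution is the proof, which uses none of the three parts above. Conditioning on the spins raises the probability that $k$ given bonds are open by a factor of at most $q^k$ (Lemma 2). This gives a locality estimate for the stationary trajectory (Lemma 3). Locality in turn gives one quadratic inequality, (4) below, which drives both bounds on the mixing time. The spectral argument takes place on $\mathbb Z^d$, so $\gamma$ appears directly.

Apart from the reversibility of $P_n$, we use only textbook probability and basic facts about self-adjoint operators. The proof also gives the upper bound in $L^2$, and the lower bound for $\pi_n$-most starting states.

Several ingredients adapt known ideas:

- The construction in Section 2 is a variant of the coupling of [NS], run from the infinite past as in [PW].
- Treating a trajectory as a space-time spin system is classical [LMS].
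- Exchanging a cluster between two independent copies follows van den Berg [vdB].
- The doubling argument in Lemma 4 follows Aizenman and Holley [AH].
- The $\log\log n$ burn-in, and the use of many nearly independent boxes for the lower bound, are as in [LS1].

Throughout, $0<\beta\le1/(100dq)$, so that $24dqp\le 1/4$. Constants may depend on $d,q,\beta$.

## 2. The stationary trajectory is local

Let $3\le n\le\infty$, with $\mathbb Z_\infty^d=\mathbb Z^d$. A *site* is a point $z=(v,t)$ of $\mathbb Z_n^d\times\mathbb Z$. All distances are $\ell^\infty$ distances. A *plaquette* is a set of four sites $\{u,v\}\times\{t-1,t\}$, where $uv$ is an edge.

The *input* consists of the following independent variables. Each plaquette is open with probability $p$. Each site carries a uniform colour, called its *proposal*, and a uniform *mark* in $[0,1]$. A Swendsen–Wang step from $X_{t-1}$ to $X_t$ is realised by this rule:

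> Retain the edge $uv$ if $\{u,v\}\times\{t-1,t\}$ is open and $X_{t-1}(u)=X_{t-1}(v)$. Colour each resulting component $S$ with the proposal of the site of $S\times\{t\}$ that has the smallest mark.

A *chain from $z$* is a sequence of distinct plaquettes in which the first contains $z$ and each later one meets its predecessor. A site lies in $4d$ plaquettes, and a plaquette meets fewer than $12d$ others. So there are at most $(12d)^r$ chains of length $r$ from $z$.

The *cluster* of $z$ consists of $z$ and all sites covered by open chains from $z$. Since $12dp<1$, all clusters are almost surely finite. To compute $X_t(v)$, the rule consults only the cluster of $(v,t)$. At the earliest time of a cluster it simply copies the proposals. By induction on time within each cluster, the rule defines a unique trajectory $(X_t)_{t\in\mathbb Z}$, and:

$(\ast)$ *The spins on a cluster are a function of the input on that cluster. This function does not depend on $n$.*

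Write $X(z)=X_t(v)$ for $z=(v,t)$. Let $\mathbb P_n$ be the joint law of input and spins, and let $\mathbb P=\mathbb P_\infty$. This law is invariant under space-time translations, and $X_t$ depends only on the input up to time $t$. Hence $X$ is a stationary Swendsen–Wang chain. For $n<\infty$ it has marginal $\pi_n$, because $P_n$ is irreducible.

By $(\ast)$ and the finiteness of clusters, $\mathbb P_n\to\mathbb P$ on every finite window. So under $\mathbb P$ the chain has marginal $\pi=\lim\pi_n$ and is reversible. In particular, $P$ is self-adjoint on $L^2(\pi)$.

A *pattern* is an event that prescribes the spins at finitely many sites, possibly none. Every pattern has positive probability: close the plaquettes that meet its sites, and choose the proposals accordingly.

**Lemma 2.** *For every pattern $\mathcal A$ and every finite set $F$ of plaquettes,*
$$\mathbb P_n(\text{all plaquettes of $F$ are open}\mid\mathcal A)\le(qp)^{|F|}.$$

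*Proof.* Since $\mathbb P_n\to\mathbb P$, we may assume $n<\infty$. By splitting $\mathcal A$ into disjoint patterns, we may assume that $\mathcal A=\{X_t=x_t\text{ for }|t|\le T\}$, where $F$ lies in the time slab $[-T,T]$.

Let $\omega$ be the set of open plaquettes in this slab. Let $k_t(\omega)$ be the number of components formed at step $t$ from $x_{t-1}$. The probability of $\mathcal A$ given $\omega$ is
$$L(\omega)=\pi_n(x_{-T})\prod_{-T<t\le T}q^{-k_t(\omega)}\,\mathbf 1\{x_t\text{ is constant on each component of step }t\}.$$
Opening one more plaquette lowers a single $k_t$ by at most one, and cannot increase any indicator. Thus $L(\omega\cup F)\le q^{|F|}L(\omega)$, and
$$\mathbb P_n(\mathcal A,\ F\subset\omega)=p^{|F|}\,\mathbb E_n L(\omega\cup F)\le(qp)^{|F|}\,\mathbb P_n(\mathcal A).\qquad\square$$

**Lemma 3 (locality).** *Let $1\le r<n/2$ be an integer, where $n=\infty$ is allowed. Let $Q$ be the set of sites at distance less than $r$ from a site $z$, identified with a cube in $\mathbb Z^d\times\mathbb Z$. Let $\mathcal A$ be a pattern not involving $z$, and let $\mathcal A_Q$ keep only its prescriptions in $Q$. Then, for every colour $a$,*
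$$\left|\log\frac{\mathbb P_n(X(z)=a\mid\mathcal A)}{\mathbb P(X(z)=a\mid\mathcal A_Q)}\right|\le e^{-r}.$$

*Proof.* Take independent systems with laws $\mathbb P_n$ and $\mathbb P$, and call their spins $X$ and $X'$. As $n>2r$, we can identify the plaquettes meeting $Q$ in the two systems. Call such a plaquette *active* if it is open in at least one system. Let $K$ consist of $z$ and all sites covered by active chains from $z$. Let $G$ be the event $\{K\subset Q\}$.

If $G$ fails, there is an active chain of length $r$ from $z$. There are $2^r$ ways to assign each of its plaquettes to one of the two systems. By Lemma 2, conditionally on any pattern for $X$ and any pattern for $X'$,
$$G\text{ fails with probability at most }(12d)^r\,2^r(qp)^r\le4^{-r}.$$

On $G$, exchange the two inputs on $K$, meaning the proposals, the marks, and the states of the plaquettes contained in $K$. This does not change which plaquettes are active, so it does not change $K$. For each value of $K$ it is a fixed exchange of independent, identically distributed coordinates. It is therefore a measure-preserving involution of $G$.

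In each system, $K$ is a union of clusters both before and after the exchange. By $(\ast)$, the exchange swaps $X$ and $X'$ on $K$ and leaves all other spins unchanged. The patterns $\mathcal A$ and $\mathcal A_Q$ make the same prescriptions on $K$, so the event $H=\{X\in\mathcal A,\ X'\in\mathcal A_Q\}$ is preserved. Hence
$$w:=\Pr(G,\,X(z)=a\mid H)=\Pr(G,\,X'(z)=a\mid H).$$

Now apply the bound on the failure of $G$, adding $X(z)=a$, or $X'(z)=a$, to the conditioning. It shows that both probabilities in the lemma lie between $w$ and $w/(1-4^{-r})$. Finally, $-\log(1-4^{-r})\le 1/(4^r-1)\le e^{-r}$. $\square$

## 3. A quadratic inequality

In this section we work on $\mathbb Z^d$. Norms and inner products refer to $\pi$.

A *cylinder* $A$ is a set of colourings that prescribes the colours of finitely many vertices, possibly none. Write $|A|$ for the number of these vertices. Put $g_A=\mathbf 1_A/\pi(A)-1$, which has mean zero. Then
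$$\frac{\mathbb P(X_0\in A,\ X_t\in B)}{\pi(A)\pi(B)}=1+\langle g_A,P^tg_B\rangle .$$
Let $\Lambda_r=\{v\in\mathbb Z^d:\|v\|_\infty<r\}$. Let $\mathcal C_r$ be the set of cylinders involving only vertices of $\Lambda_r$, so that $|A|\le(2r)^d$ for $A\in\mathcal C_r$.

For $t\ge1$, we measure the influence of time $0$ on a single spin at time $t$ by
$$\ell(t)=\sup\left|\log\frac{\mathbb P(X_t(0)=a\mid X_0\in A,\ X_t\in B)}{\mathbb P(X_t(0)=a\mid X_t\in B)}\right| .$$
The supremum is over colours $a$ and cylinders $A,B$, where $B$ does not involve the origin. By translation invariance, the origin may be replaced by any vertex. We record three properties of $\ell$.

First, apply Lemma 3 with $r=t$ to the numerator and the denominator. The cube $Q$ misses time $0$, so the two restricted patterns coincide, and
$$\ell(t)\le2e^{-t}<1.\tag{1}$$

Second, reveal the spins prescribed by a cylinder $B$ one at a time. This gives
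$$\left|\log\frac{\mathbb P(X_t\in B\mid X_0\in A)}{\pi(B)}\right|\le|B|\,\ell(t)$$
for every cylinder $A$. Let $A$ prescribe larger and larger boxes. By martingale convergence,
$$\|P^tg_B\|_\infty\le e^{|B|\ell(t)}-1.\tag{2}$$

Third, for every $r\ge1$,
$$\ell(t)\le3\max_{A,B\in\mathcal C_r}|\langle g_A,P^tg_B\rangle|+2e^{-r}.\tag{3}$$
To see this, call the maximum $\psi$. By (1) we may assume $\psi\le1/2$. By Lemma 3, restricting the supremum defining $\ell(t)$ to $A,B\in\mathcal C_r$ costs at most $2e^{-r}$. For such $A,B$, let $B'=B\cap\{x(0)=a\}\in\mathcal C_r$. The ratio in the definition of $\ell(t)$ equals
$$\frac{1+\langle g_A,P^tg_{B'}\rangle}{1+\langle g_A,P^tg_B\rangle},$$
and $\log\frac{1+\psi}{1-\psi}\le3\psi$. This proves (3).

We now use reversibility. Since $P$ is self-adjoint,
$$|\langle g_A,P^{2s+t}g_B\rangle|=|\langle P^sg_A,P^tP^sg_B\rangle|\le\lambda^t\,\|P^sg_A\|_2\,\|P^sg_B\|_2 .$$
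Combine this with (2), (3) and the bound $e^y-1\le2y$ for $0\le y\le1$. For all integers $r,s\ge1$ and $t\ge0$, we obtain
$$\boxed{\ \ell(2s+t)\le12\,\lambda^t\big((2r)^d\ell(s)\big)^2+2e^{-r}\quad\text{if }(2r)^d\ell(s)\le1.\ }\tag{4}$$

With $s$ small compared with $t$, this says that $\ell$ decays essentially as fast as $\lambda^t$. The case $t=0$ gives the converse.

**Lemma 4.** *We have $0<\lambda<1$. Moreover, there is a constant $C$ such that*
$$\lambda^t\le C\,t^{4d}\big(\ell(t)+e^{-t^2}\big)\qquad\text{for all }t\ge1.$$

*Proof.* When $t=0$, the side condition in (4) can be dropped, because $\ell<1$. Take $r=4s^2$ and put $\alpha(s)=\ell(s)+e^{-s^2}$. With $C_0=12\cdot64^d$, we get
$$\alpha(2s)\le C_0s^{4d}\ell(s)^2+3e^{-4s^2}\le C_0s^{4d}\alpha(s)^2 .$$
So $b(s):=16^dC_0s^{4d}\alpha(s)$ satisfies $b(2s)\le b(s)^2$. Hence $\ell(mt)\le b(mt)\le b(t)^m$ whenever $m$ is a power of two.

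Let $f$ depend on finitely many vertices, with mean zero and $\|f\|_2=1$. It is a finite linear combination of functions $g_B$. By (1) and (2), there is a constant $C_f$ with $\|P^tf\|_2\le C_f\,\ell(t)$ for all $t\ge1$. Also,
$$\|P^tf\|_2^2=\langle f,P^{2t}f\rangle\le\|P^{2t}f\|_2 .$$
Iterating this, for $m$ a power of two,
$$\|P^tf\|_2^m\le\|P^{mt}f\|_2\le C_f\,b(t)^m .$$
Letting $m\to\infty$ gives $\|P^tf\|_2\le b(t)$. Such $f$ are dense among the mean-zero unit vectors, and $P$ is self-adjoint, so $\lambda^t\le b(t)$. This is the stated inequality. By (1), $b(t)\to0$, so $\lambda<1$.

Finally, fix an edge $uv$ and let $f(x)=\mathbf 1\{x(u)=x(v)\}$. If the colour of $u$ differs from those of all its neighbours, then $Pf(x)=1/q$. If $x(u)=x(v)$, then $Pf(x)\ge p+(1-p)/q>1/q$. Both events have positive $\pi$-measure. So $Pf$ is not almost surely constant, and $\lambda>0$. $\square$

## 4. Proof of Theorem 1

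Lemma 4 gives $0<\gamma<1$. By the definition of $t_n$, we have $N\lambda^{2t_n}=1$. Let $n$ be large and fix
$$r=\lceil\log^3n\rceil,\qquad s=\lceil\log(4(2r)^d)\rceil=O(\log\log n).$$
Then $e^{-r}$ decays faster than any power of $n$. By (1), $(2r)^d\ell(s)\le1/2$. So (2) and (4) give
$$\|P^sg_A\|_\infty\le1\quad(A\in\mathcal C_r),\qquad\ell(2s+t)\le3\lambda^t+2e^{-r}\quad(t\ge0).\tag{5}$$

### The upper bound

List the vertices of the torus as $v_1,\dots,v_N$. For colourings $x,y$ and $t\ge1$, let $\mathcal B_i$ be the pattern $\{X_t(v_j)=y(v_j)\text{ for all }j<i\}$. Then
$$\frac{P_n^t(x,y)}{\pi_n(y)}=\prod_{i=1}^N\frac{\mathbb P_n(X_t(v_i)=y(v_i)\mid X_0=x,\ \mathcal B_i)}{\mathbb P_n(X_t(v_i)=y(v_i)\mid\mathcal B_i)}\le\exp\big(N\ell(t)+2Ne^{-r}\big).$$
For the inequality, Lemma 3 transfers each numerator and denominator to $\mathbb Z^d$, where their ratio is at most $e^{\ell(t)}$.

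By Cauchy–Schwarz, reversibility and (5),
$$\begin{aligned}4D_n(s+t)^2&\le\max_x\sum_y\frac{P_n^{s+t}(x,y)^2}{\pi_n(y)}-1\\&=\max_x\frac{P_n^{2s+2t}(x,x)}{\pi_n(x)}-1\le\exp\big(3N\lambda^{2t}+4Ne^{-r}\big)-1.\end{aligned}\tag{6}$$
The right side tends to $0$ whenever $t-t_n\to\infty$. Since $s=O(\log\log n)$, the upper bound follows.

### The lower bound

Let $t=\lfloor t_n-\kappa\log\log n\rfloor$. The constants $C_1,C_2$ below do not depend on $\kappa$. Write $\mu$ for the law of $(X_0,X_t)$ under $\mathbb P_n$. Then
$$D_n(t)\ge\sum_x\pi_n(x)\,\|P_n^t(x,\cdot)-\pi_n\|_{\rm TV}=\|\mu-\pi_n\otimes\pi_n\|_{\rm TV}.\tag{7}$$
It therefore suffices to detect that $X_0$ and $X_t$ are dependent.

**Step 1: a correlation in one box.** Work on $\mathbb Z^d$, and apply Lemma 4 and (3) at time $t+2s$. We have $t\asymp\log n$, $s=O(\log\log n)$ and $\lambda^t\ge N^{-1/2}$. The error terms $e^{-(t+2s)^2}$ and $e^{-r}$ decay faster than any power of $n$. So there are $A,B\in\mathcal C_r$ with
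$$|\langle P^sg_A,P^tP^sg_B\rangle|\ge2\lambda^t(\log n)^{-C_1}.$$

Let $f$ and $h$ be the conditional expectations under $\pi$ of $P^sg_A$ and $P^sg_B$, given the colours in $\Lambda_{2r}$. They have mean zero, and by (5) they are bounded by $1$ in absolute value. Note that
$$1+f(X_0)=\frac{\mathbb P(X_s\in A\mid X_0|_{\Lambda_{2r}})}{\pi(A)} .$$
Expand the numerator by revealing the spins prescribed by $A$ one at a time. By Lemma 3, conditioning on finitely many further spins of $X_0$ outside $\Lambda_{2r}$ changes the logarithm of each factor by at most $2e^{-r}$. Martingale convergence then gives
$$1+P^sg_A=(1+f)\exp\big(O(r^de^{-r})\big).$$
Thus $\|P^sg_A-f\|_\infty=O(r^de^{-r})$, and likewise for $P^sg_B-h$. Replacing $f$ by $-f$ if necessary, we conclude that
$$\delta:=\mathbb E\,[f(X_0)h(X_t)]\ge\lambda^t(\log n)^{-C_1}.$$

**Step 2: many boxes.** Place $M=\lfloor n/(5r)\rfloor^d$ translates of $\Lambda_{2r}$ in the torus, at mutual distance at least $r$. Reveal their spins at times $0$ and $t$, one spin at a time. By two applications of Lemma 3, each conditional probability is within a factor $\exp(\pm2e^{-r})$ of the corresponding probability on $\mathbb Z^d$, conditioned only on the spins already revealed in the same box.

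There are at most $2N$ factors, and $Ne^{-r}\to0$. So under $\mu$, the boxes are within $o(1)$ in total variation of $M$ independent copies of $(X_0,X_t)|_{\Lambda_{2r}}$ under $\mathbb P$. Taking marginals shows that under $\pi_n\otimes\pi_n$, they are within $o(1)$ of $M$ independent samples from $\pi\otimes\pi$ restricted to $\Lambda_{2r}$.

Let $f_i,h_i$ be the translates of $f,h$ to the $i$-th box, and put
$$S(x,y)=\sum_{i=1}^Mf_i(x)h_i(y).$$
Under the two approximating product laws, $S$ has mean $M\delta$ and $0$ respectively. Under both it has variance at most $M$. Apply Chebyshev's inequality to the event $\{S>M\delta/2\}$. With (7), this gives
$$D_n(t)\ge1-\frac8{M\delta^2}-o(1).$$
Finally,
$$M\delta^2\ge N\lambda^{2t}(\log n)^{-C_2}\ge(\log n)^{2\kappa\log(1/\lambda)-C_2},$$
which tends to infinity if $\kappa$ is large enough. This completes the proof of cutoff.

### Convergence of the gaps

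If $f$ depends on finitely many vertices, then under $\mathbb P_n$,
$$|\mathrm{Cov}(f(X_0),f(X_1))|\le\lambda_n\mathrm{Var}\,f(X_0).$$
Let $n\to\infty$ and take the supremum over $f$. This gives $\lambda\le\liminf\lambda_n$.

Conversely, $\lambda_n^k\le2D_n(k)$ for every $k$. To see this, take a mean-zero eigenfunction whose eigenvalue has modulus $\lambda_n$, and evaluate it where its modulus is largest. Now (6) with $t=\lceil\log^2n\rceil$ gives $\lambda_n^{2(s+t)}=O(N\lambda^{2t})$. Since $s$ and $\log N$ are both $o(t)$, it follows that $\limsup\lambda_n\le\lambda$. Hence $\gamma_n\to\gamma$. $\blacksquare$

## References

[AH] M. Aizenman and R. Holley, Rapid convergence to equilibrium of stochastic Ising models in the Dobrushin Shlosman regime. In *Percolation Theory and Ergodic Theory of Infinite Particle Systems*, Springer, 1987.

[BCPSV] A. Blanca, P. Caputo, D. Parisi, A. Sinclair and E. Vigoda, Entropy decay in the Swendsen–Wang dynamics on $\mathbb Z^d$. arXiv:2007.06931.

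[BS] A. Blanca and Z. Song, Cutoff for the Swendsen–Wang dynamics on the complete graph. FSTTCS 2025; arXiv:2507.20482.

[ES] R. G. Edwards and A. D. Sokal, Generalization of the Fortuin–Kasteleyn–Swendsen–Wang representation and Monte Carlo algorithm. *Phys. Rev. D* 38 (1988), 2009–2012.

[LMS] J. L. Lebowitz, C. Maes and E. R. Speer, Statistical mechanics of probabilistic cellular automata. *J. Stat. Phys.* 59 (1990), 117–170.

[LS1] E. Lubetzky and A. Sly, Cutoff for the Ising model on the lattice. *Invent. Math.* 191 (2013), 719–755.

[LS2] E. Lubetzky and A. Sly, Information percolation and cutoff for the stochastic Ising model. *J. Amer. Math. Soc.* 29 (2016), 729–774.

[NS] D. Nam and A. Sly, Cutoff for the Swendsen–Wang dynamics on the lattice. *Ann. Probab.* 47 (2019), 3705–3761; arXiv:1805.04227.

[PS] F. Pedrotti and J. Salez, The local product condition implies cutoff. arXiv:2607.05345.

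[PW] J. G. Propp and D. B. Wilson, Exact sampling with coupled Markov chains and applications to statistical mechanics. *Random Structures Algorithms* 9 (1996), 223–252.

[SW] R. H. Swendsen and J.-S. Wang, Nonuniversal critical dynamics in Monte Carlo simulations. *Phys. Rev. Lett.* 58 (1987), 86–88.

[SY] A. Sly and S. Yang, Information percolation and cutoff for Potts Glauber dynamics. arXiv:2608.26259.

[vdB] J. van den Berg, A uniqueness condition for Gibbs measures, with application to the 2-dimensional Ising antiferromagnet. *Comm. Math. Phys.* 152 (1993), 161–166.
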